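\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\Hq}{\mathcal H_q}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cro}{cr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of strong hypercontractivity]{A short proof of strong
hypercontractivity in $q$-holomorphic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kemp's theorem that, for $-1\le q<1$ and even
$r$, the $q$-Ornstein--Uhlenbeck semigroup contracts $L^2(\Hq)$ into $L^r(\Hq)$
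exactly from Janson's time onward. Labeling the pairs in Wick's formula turns
each even moment into a finite average over coin tosses, and one use of the
Cauchy--Schwarz inequality then gives the sharp constant.
\end{abstract}

\maketitle

\section{Introduction}

Nelson \cite{N} showed that, for $1<p\le r<\infty$, the Ornstein--Uhlenbeck
semigroup of Gauss measure is a contraction from $L^p$ to $L^r$ precisely when
$t\ge\frac12\log\frac{r-1}{p-1}$. The same time was later found for Clifford
algebras, first for $p=2$ and even $r$ by Lindsay and Meyer \cite{L,LM}, and
then in general by Carlen and Lieb \cite{CL}. Biane \cite{Bi} obtained it for
the $q$-Gaussian algebras $\Gamma_q$ of \cite{BSp,BKS}, which join the Clifford
case $q=-1$ to the Gaussian case $q=1$.

\medskip

Holomorphic functions on $\C^d$ need less time. Janson \cite{J} proved that for
them the threshold is
\[ t_J(p,r)=\frac12\log\frac rp . \]
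Kemp \cite{Ke} associated to each real Hilbert space $\HH\neq\{0\}$ a
holomorphic subalgebra $\Hq\subset\Gamma_q(\HH\oplus\HH)$, and established the
following counterpart of Janson's result. Here $N_q$ is the number operator and
$\tau_q$ is the vacuum trace.

\begin{theorem}[Kemp, 2005]\label{main}
Let $-1\le q<1$, let $r\ge2$ be an even integer, and let $t\ge0$. Then
\[ \|e^{-tN_q}f\|_r\le\|f\|_2\ \text{ for all }f\in L^2(\Hq,\tau_q)
\quad\text{iff}\quad t\ge t_J(2,r). \]
\end{theorem}

Kemp's proof, like Biane's, has two stages. The inequality is first proved in
finite-dimensional mixed-spin algebras, by an induction on the number of
generators that uses the non-commutative H\"older inequality and a bound for
certain sums of binomial coefficients. It is then carried over to $\Hq$ by a
block version of Speicher's almost sure central limit theorem \cite{S}.
Kr\'olak \cite{Kr} gave another proof for the CAR algebras. Kemp and Miyagawa
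\cite{KM} work directly on the $q$-Fock space, but their estimates are
$L^2\to L^\infty$ bounds with constants depending on $q$.

\medskip

The proof in this paper needs neither of Kemp's two stages. We attach to a
polynomial $f$ a scalar random variable for each finite set of integers, and
write $\|f\|_{2n}^{2n}$ \emph{exactly} as an expected signed sum, indexed by
two ways of dividing $\{1,\dots,m\}$ into $n$ parts. There are $n^m$ such
divisions, so discarding the signs and applying the Cauchy--Schwarz inequality
costs a factor $n^m$. This is the origin of Janson's time, for
$e^{2t_J(2,2n)}=n$. Beyond the construction of $\Gamma_q$ and its $L^p$-spaces,
the only input is Wick's formula, whose short proof is included.

\medskip

Several ingredients are borrowed. Producing a power of $q$ by averaging
independent signs of mean $q$ is Speicher's idea \cite{S}; see also \cite{MN}
for asymptotic models of $q$-circular systems. Kernels indexed by finite sets
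are standard in Boson and Fermion calculus \cite{M}. Estimating an even moment
by expanding it and counting is in the tradition of Bonami \cite{Bo} and of
\cite{L,LM}. The test function for sharpness is Kemp's. What we add is the
exact identity of Proposition \ref{identity} and the resulting proof of the
inequality.

\medskip

Section \ref{algebras} recalls the definitions and Wick's formula. Section
\ref{signs} proves the identity and deduces Theorem \ref{main}.

\section{The $q$-Gaussian and $q$-holomorphic algebras}\label{algebras}

The material of this section is known. Throughout, $-1\le q<1$ is fixed, and
inner products are linear in the first variable.

\subsection{The algebra $\Gamma_q$ and Wick's formula}
We take the following construction from \cite{BSp,BKS}; for $q=-1$ it is the
usual construction of a Clifford algebra. Let $\KK$ be a real Hilbert space.
Equip $\C\Omega\oplus\bigoplus_{k\ge1}\KK_\C^{\otimes k}$ with the positive
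semi-definite form for which $\Omega$ is a unit vector, different degrees are
orthogonal, and
\[ (g_1\otimes\dots\otimes g_k,\,h_1\otimes\dots\otimes h_k)_q
=\sum_{\rho\in S_k}q^{\operatorname{inv}(\rho)}\prod_{j=1}^k(g_j,h_{\rho(j)}). \]
Dividing by the null vectors and completing gives the Fock space $\F_q(\KK)$.
For $h\in\KK$, the creation operator $c(h)$ tensors with $h$ on the left. It is
bounded, and its adjoint satisfies $c^*(h)\Omega=0$ and
\begin{equation}\label{annihilation}
c^*(h)\,g_1\otimes\dots\otimes g_k=\sum_{j=1}^kq^{j-1}(g_j,h)\,
g_1\otimes\dots\otimes g_{j-1}\otimes g_{j+1}\otimes\dots\otimes g_k .
\end{equation}
The operators $X(h)=c(h)+c^*(h)$ generate the von Neumann algebra
$\Gamma_q(\KK)$. On it, $\tau_q(a)=(a\Omega,\Omega)_q$ is a faithful normal
trace, and $\|a\|_p=\tau_q(|a|^p)^{1/p}$. The map $a\mapsto a\Omega$ identifies
$L^2(\Gamma_q,\tau_q)$ with $\F_q(\KK)$, where $N_q$ acts as multiplication by
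$k$ in degree $k$.

\medskip

A \emph{pairing} of $\{1,\dots,\ell\}$ is a partition $\pi$ into sets of size
two. Two of its pairs \emph{cross} if they can be written $\{a',b'\}$ and
$\{a,b\}$ with $a'<a<b'<b$. Let $\cro(\pi)$ be the number of crossings.

\begin{proposition}[Wick's formula, \cite{BSp}]\label{wick}
If $Y_1,\dots,Y_\ell$ are complex linear combinations of the operators $X(h)$,
then
\[ \tau_q(Y_1\cdots Y_\ell)=\sum_{\pi}q^{\cro(\pi)}
\prod_{\{a<b\}\in\pi}\tau_q(Y_aY_b), \]
where $\pi$ runs over the pairings of $\{1,\dots,\ell\}$.
\end{proposition}

\begin{proof}
By multilinearity we may take $Y_a=c(h_a)+c^*(h_a)$, so that
$\tau_q(Y_aY_b)=(h_b,h_a)$. Apply the factors to $\Omega$ from right to left,
and expand using \eqref{annihilation}. A term contributes only if each vector
created, at a position $b$, is removed at some position $a<b$. Such terms are
indexed by pairings. The removal yields $(h_b,h_a)$, times one factor $q$ for
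each vector then standing to the left of $h_b$, that is, for each pair
$\{a',b'\}$ with $a'<a<b'<b$.
\end{proof}

\subsection{The holomorphic algebra $\Hq$}
Take $\KK=\HH\oplus\HH$. As in \cite{Ke}, $\Hq$ is the unital Banach algebra
generated by the operators
\[ Z(h)=2^{-1/2}\bigl(X(h,0)+iX(0,h)\bigr),\qquad h\in\HH, \]
and $L^p(\Hq,\tau_q)$ is its closure in $L^p(\Gamma_q,\tau_q)$. Thus
polynomials in the $Z(h)$ are dense in $L^2(\Hq,\tau_q)$. Since $Z(h)$ is
real-linear in $h$, each of them has the form $P(Z)=P(Z_1,\dots,Z_d)$, where
$Z_j=Z(e_j)$ for some orthonormal $e_1,\dots,e_d\in\HH$, and $P$ is a formal
polynomial in non-commuting variables $z_1,\dots,z_d$. Directly from the
definition,
\begin{equation}\label{covariance}
\tau_q(Z_jZ_k)=\tau_q(Z_j^*Z_k^*)=0,\qquad
\tau_q(Z_j^*Z_k)=\tau_q(Z_jZ_k^*)=\delta_{jk}.
\end{equation}

Let $\zeta_j=2^{-1/2}(e_j,ie_j)\in\KK_\C$. By \eqref{annihilation} and
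$1+i^2=0$, the operator $c^*(e_j,0)+ic^*(0,e_j)$ kills every tensor product of
the vectors $\zeta_1,\dots,\zeta_d$. Hence
$Z_{j_1}\cdots Z_{j_k}\Omega=\zeta_{j_1}\otimes\dots\otimes\zeta_{j_k}$, which
has degree $k$. Writing $P^{(k)}$ for the homogeneous part of $P$ of degree
$k$, we obtain
\begin{equation}\label{grading}
e^{-tN_q}P(Z)=\sum_ke^{-tk}P^{(k)}(Z),\qquad
\|P(Z)\|_2^2=\sum_k\|P^{(k)}(Z)\|_2^2 .
\end{equation}

\begin{proof}[Proof of the `only if' direction of Theorem \ref{main}]
Write $r=2n$, and let $f=1+sZ_1$ with $s$ real. In the expansion of
$\bigl((1+sZ_1^*)(1+sZ_1)\bigr)^n$, the linear terms have trace $0$. By
\eqref{covariance}, a quadratic term has trace $1$ if it uses one of the $n$
copies of $Z_1^*$ and one of the $n$ copies of $Z_1$, and trace $0$ otherwise.
Since $e^{-tN_q}$ replaces $s$ by $e^{-t}s$,
\[ \|e^{-tN_q}f\|_{2n}^{2n}=1+n^2e^{-2t}s^2+O(s^3),\qquad
\|f\|_2^{2n}=1+ns^2+O(s^4). \]
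Letting $s\to0$, contractivity forces $ne^{-2t}\le1$, which means
$t\ge t_J(2,r)$.
\end{proof}

\section{Random Signs and Strong Hypercontractivity}\label{signs}

We first express the weight $q^{\cro(\pi)}$ as the mean of a random sign. This
sign splits into one factor for each polynomial in a product, and a remaining
factor that will be discarded.

\subsection{The sign of a word}
We call positive integers \emph{labels}. Take mutually independent
$\pm1$-valued random variables
\begin{itemize}
\item $\sigma(x,y)=\sigma(y,x)$ of mean $q$, one for each two distinct labels
$x,y$;
\item $\gamma(x,j)$ of mean $0$, one for each label $x$ and each
$j\in\{1,\dots,d\}$.
\end{itemize}
The \emph{sign} of a word $w=w_1\cdots w_\ell$ of labels is the random variable
\[ \sgn(w)=\prod_{a<b,\ w_a>w_b}\sigma(w_a,w_b). \]
Empty products equal $1$.

\begin{lemma}\label{sign}
Let $w$ be a word of labels.
\begin{enumerate}
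\item Exchanging adjacent entries $x\ne y$ multiplies $\sgn(w)$ by
$\sigma(x,y)$.
\item Suppose each label in $w$ occurs exactly twice, and let $\pi(w)$ pair the
positions with equal labels. Then $\sgn(w)$ is the product of $\sigma(x,y)$
over those $x<y$ whose pairs cross. In particular,
$\E\sgn(w)=q^{\cro(\pi(w))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x<y$, the exponent of $\sigma(x,y)$ in $\sgn(w)$ is the number of
inversions in the subword of $x$'s and $y$'s. The exchange in (1) alters this
exponent by one, and alters no other. In (2), the non-crossing subwords $xxyy$,
$xyyx$, $yxxy$, $yyxx$ have $0,2,2,4$ inversions, while the crossing subwords
$xyxy$, $yxyx$ have $1,3$.
\end{proof}

\subsection{An exact formula for moments}
An \emph{ordering} of a finite set $A$ of labels is a word listing each element
of $A$ once. For a monomial $P=z_{j_1}\cdots z_{j_k}$ with $k\ge0$, put
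\[ \widehat P(A)=\sum_{u\text{ ordering of }A}
\sgn(u)\,\gamma(u_1,j_1)\cdots\gamma(u_k,j_k)\qquad\text{if }|A|=k, \]
and $\widehat P(A)=0$ if $|A|\ne k$. Extend the definition linearly to all
formal polynomials $P$. The random variable $\widehat P(A)$ involves only those
$\sigma$'s and $\gamma$'s whose labels lie in $A$. Consequently, \emph{disjoint
sets give independent random variables}.

\medskip

Let $\D(m,n)$ be the set of $n$-tuples $\bA=(A_1,\dots,A_n)$ of disjoint,
possibly empty, sets with union $\{1,\dots,m\}$. It has $n^m$ elements.

\begin{proposition}\label{identity}
Let $n\ge1$. There are $\pm1$-valued random variables $\epsilon(\bA,\bB)$,
equal to $1$ when $n=1$, such that for all polynomials
$P_1,Q_1,\dots,P_n,Q_n$,
\begin{multline}\label{moment}
\tau_q\bigl(Q_1(Z)^*P_1(Z)\cdots Q_n(Z)^*P_n(Z)\bigr)\\
=\sum_{m\ge0}\frac1{m!}\sum_{\bA,\bB\in\D(m,n)}
\E\Bigl[\epsilon(\bA,\bB)\prod_{i=1}^n
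\overline{\widehat Q_i(B_i)}\,\widehat P_i(A_i)\Bigr].
\end{multline}
Only finitely many terms of the sum are non-zero.
\end{proposition}

\begin{proof}
Given $\bA,\bB\in\D(m,n)$, choose orderings $u^i$ of $A_i$ and $v^i$ of $B_i$.
With $\tilde v$ denoting the word $v$ read backwards, set
\begin{equation}\label{epsilon}
w=\tilde v^1u^1\cdots\tilde v^nu^n,\qquad
\epsilon(\bA,\bB)=\sgn(w)\prod_{i=1}^n\sgn(u^i)\sgn(v^i).
\end{equation}
By Lemma \ref{sign}(1), exchanging adjacent entries $x,y$ of some $u^i$ or
$v^i$ multiplies this expression by $\sigma(x,y)^2=1$. So $\epsilon(\bA,\bB)$
does not depend on the orderings. If $n=1$ we may choose $u^1=v^1$. Then
$\pi(w)$ has no crossings, and $\epsilon(\bA,\bB)=1$ by Lemma \ref{sign}(2).

Both sides of \eqref{moment} are linear in each $P_i$ and conjugate-linear in
each $Q_i$, so we may assume that these are monomials. The left side is then
$\tau_q(Y_1\cdots Y_\ell)$, where each $Y_a$ is $Z_{j_a}$ or $Z_{j_a}^*$. By
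Proposition \ref{wick} and \eqref{covariance}, it equals
\begin{equation}\label{pairings}
\sum_\pi q^{\cro(\pi)}\prod_{\{a,b\}\in\pi}\delta_{j_aj_b},
\end{equation}
summed over the pairings that match starred positions with unstarred ones. If
the numbers of starred and unstarred positions differ, both sides of
\eqref{moment} vanish. Otherwise, only their common value $m$ contributes to
the right side.

Expand each $\widehat P_i(A_i)$ and $\widehat Q_i(B_i)$. A term of the
resulting sum is a choice of $\bA$ and $\bB$ with $|A_i|=\deg P_i$ and
$|B_i|=\deg Q_i$, together with orderings $u^i$ and $v^i$. Through
\eqref{epsilon}, these choices correspond bijectively to the words $w$ of
length $\ell=2m$ in which each of $1,\dots,m$ occupies one starred and one
unstarred position. (The reversal of $v^i$ matches the reversal of the factors
in $Q_i(Z)^*$.) The signs in the term multiply to $\sgn(w)$, by
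\eqref{epsilon}. By independence and Lemma \ref{sign}(2), the term is therefore
\[ \E\Bigl[\sgn(w)\prod_{a=1}^{2m}\gamma(w_a,j_a)\Bigr]
=q^{\cro(\pi(w))}\prod_{\{a,b\}\in\pi(w)}\delta_{j_aj_b}. \]
Each pairing in \eqref{pairings} equals $\pi(w)$ for exactly $m!$ of these
words, one for each way of labeling its pairs. This proves \eqref{moment}.
\end{proof}

\begin{corollary}\label{norm}
If $|A|=k$, then $\E|\widehat P(A)|^2=k!\,\|P^{(k)}(Z)\|_2^2$.
\end{corollary}

\begin{proof}
Only $P^{(k)}$ contributes to $\widehat P(A)$. An increasing relabeling does
not change the law of $\widehat P(A)$, so we may take $A=\{1,\dots,k\}$. Now
apply \eqref{moment} with $n=1$ and $P_1=Q_1=P^{(k)}$.
\end{proof}

\subsection{Strong hypercontractivity for $\Hq$}
We can now make the only estimate in the proof.

\begin{theorem}\label{estimate}
For every polynomial $P$ and every integer $n\ge1$,
\[ \|P(Z)\|_{2n}^2\le\sum_kn^k\,\|P^{(k)}(Z)\|_2^2 . \]
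\end{theorem}

\begin{proof}
Put $F(\bA)=\widehat P(A_1)\cdots\widehat P(A_n)$. Take $P_i=Q_i=P$ in
\eqref{moment}, bound each term by its modulus, and apply the Cauchy--Schwarz
inequality on the $n^m$-element set $\D(m,n)$:
\[ \|P(Z)\|_{2n}^{2n}
\le\sum_m\frac1{m!}\,\E\Bigl[\Bigl(\sum_{\bA\in\D(m,n)}|F(\bA)|\Bigr)^2\Bigr]
\le\sum_m\frac{n^m}{m!}\sum_{\bA\in\D(m,n)}\E|F(\bA)|^2 . \]
If $k_1+\dots+k_n=m$, there are $m!/(k_1!\cdots k_n!)$ tuples $\bA$ with
$|A_i|=k_i$ for all $i$. For each of them, independence and Corollary
\ref{norm} give $\E|F(\bA)|^2=\prod_ik_i!\,\|P^{(k_i)}(Z)\|_2^2$. The
factorials cancel, and the right side becomes
\[ \sum_{k_1,\dots,k_n}\ \prod_{i=1}^nn^{k_i}\|P^{(k_i)}(Z)\|_2^2
=\Bigl(\sum_kn^k\,\|P^{(k)}(Z)\|_2^2\Bigr)^n. \qedhere \]
\end{proof}

\begin{proof}[Proof of the `if' direction of Theorem \ref{main}]
Let $r=2n$ and $t\ge t_J(2,r)$, so that $ne^{-2t}\le1$. For $f=P(Z)$, Theorem
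\ref{estimate} and \eqref{grading} give
\[ \|e^{-tN_q}f\|_r^2\le\sum_k(ne^{-2t})^k\,\|P^{(k)}(Z)\|_2^2\le\|f\|_2^2 . \]
For general $f\in L^2(\Hq,\tau_q)$, choose polynomials $f_j\to f$ in $L^2$. By
the inequality just proved, $e^{-tN_q}f_j$ is Cauchy in $L^r(\Hq,\tau_q)$, and
its limit has norm at most $\|f\|_2$. That limit is $e^{-tN_q}f$, because $L^r$
embeds continuously in $L^2$ and $e^{-tN_q}$ is bounded on $L^2$.
\end{proof}

\end{document}
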